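\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Order Selection Contention Resolution:\\
The Optimal Ratio for Bipartite Matchings via Arrival Time Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contention resolution for matchings, we are given a fractional matching $x$, and every edge $uv$ is active independently with probability $x_{uv}$. A $c$-selectable scheme outputs a matching of active edges that contains each edge $uv$ with probability at least $c\cdot x_{uv}$. We study the order selection model, in which the scheme inspects the edges in an order of its choice and decides on each edge immediately.

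We prove that the optimal ratio on bipartite graphs is exactly $1-\ln(2-1/e)\approx 0.510$. Ma, MacRury and Nuti (EC 2024) attained this ratio in the limit of vanishing edge probabilities. For arbitrary probabilities, the best previous ratio was $0.478$. Our scheme also exceeds the $0.509$ ratio of Nuti and Vondr\'ak (IPCO 2023), the best known for schemes that see all active edges in advance. It adapts the arrival time design that Peng and Tang (FOCS 2022) introduced for single-item prophet inequalities, and it runs in polynomial time up to an arbitrarily small loss.
\end{abstract}

\section{Introduction}
Contention resolution schemes~\cite{CVZ14,FSZ21} round a solution that is feasible in expectation to one that is always feasible. They are a standard tool in submodular maximization, stochastic probing and prophet inequalities. For matchings, the input is a graph with a fractional matching $x$, and each edge $uv$ is active independently with probability $x_{uv}$. A scheme is \emph{$c$-selectable} if it outputs a matching of active edges that contains every edge $uv$ with probability at least $c\cdot x_{uv}$. The best ratio depends on how the active edges are revealed. We review three models on bipartite graphs, from the weakest scheme to the strongest.

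\paragraph{Random Order Model.}
The edges are revealed in a uniformly random order, and each is accepted or rejected on the spot. After the works of Brubach et al.~\cite{BGMS} and Pollner et al.~\cite{PRSW22}, MacRury, Ma and Grammel~\cite{MMG23} obtained a ratio of $0.478$. They also showed that no scheme exceeds $\frac12$.

\paragraph{Order Selection Model.}
In this model, also called free order, decisions remain irrevocable but the scheme chooses which edge to inspect next. Ma, MacRury and Nuti~\cite{MMN24} achieved
\[
\Gamma = 1-\ln(2-1/e)\approx 0.5101
\]
in the limit $\max_{uv}x_{uv}\to 0$, where the active graph looks locally like a Poisson tree. For arbitrary $x$, the best guarantee we know of is the $0.478$ inherited from random order. It has thus been open whether $\Gamma$, or any ratio above $\frac12$, can be achieved without the vanishing assumption.

\paragraph{Offline Model.}
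Here the scheme sees all active edges at once, and the optimal ratio is the correlation gap of weighted bipartite matching~\cite{CVZ14,GL17}. Bruggmann and Zenklusen~\cite{BZ22} gave a $0.476$-selectable scheme that is optimal among monotone schemes. Nuti and Vondr\'ak~\cite{NV23} reached $0.509$. The work of Karp and Sipser~\cite{KS81} implies an upper bound of about $0.544$.

\subsection{Our Contributions}
We settle the order selection model on bipartite graphs: the optimal ratio is $\Gamma$.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
Model & Previous guarantee & This paper & Upper bound\\ \hline
Order selection & $0.478$ \cite{MMG23} & $\mathbf{0.510}$ & $0.510$ (Theorem~\ref{thm:hard})\\
Offline & $0.509$ \cite{NV23} & $\mathbf{0.510}$ & $0.544$ \cite{KS81}
\end{tabular}
\caption{Ratios for bipartite graphs with arbitrary edge probabilities.}
\end{table}

\paragraph{Previous Approaches.}
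The analyses for arbitrary $x$ in~\cite{MMG23,NV23} bound the acceptance probability of an edge by examining a neighborhood of bounded depth. This limits the correlations to be handled, but loses a constant even when the probabilities vanish. The analysis in~\cite{MMN24} is exact in the limit, but relies on the independence that vanishing probabilities provide.

\paragraph{Our Perspective: Arrival Time Design for Plans.}
Peng and Tang~\cite{PT22} turned order selection for a single item into a continuous design problem. One first prescribes the rate at which each item should be accepted at each time. One then solves for independent arrival distributions that produce these rates. The ratio holds by construction, and the work lies in proving that the distributions exist.

We apply this idea with the left vertices as items. A left vertex arrives together with a \emph{plan}, which is an ordered list of edges to inspect. We design an arrival density for each plan so that every edge $uv$ is accepted at rate $x_{uv}\,g(t)$, for one function $g$ that does not depend on the graph. The densities exist if each left vertex satisfies a Hall-type condition. This condition concerns sets of edges, so a gain on one edge can pay for a loss on another.

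To verify the condition, we bound the correlations among the right vertices using the van den Berg--Kesten--Reimer inequality. They cost a left vertex $u$ at most a constant times $\sum_v x_{uv}^2$, however the rest of the graph looks. The non-vanishing edges at $u$ give a gain of the same order, with a larger constant.

\paragraph{Our Results.}
Every bipartite instance has a $\Gamma$-selectable scheme, and a $(\Gamma-\varepsilon)$-selectable scheme runs in polynomial time (Theorem~\ref{thm:main}). The scheme fixes its order before inspecting any edge, and it accepts every active edge that it inspects. No larger ratio is possible, even with an adaptive order (Theorem~\ref{thm:hard}). An early version of~\cite{MMN24} announces such an upper bound; we give a short self-contained proof and claim no priority for that statement. Together, the two theorems give a tight order selection prophet inequality for bipartite matchings against the ex-ante benchmark.

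Our positive result is for simple bipartite graphs. The optimal ratios for non-bipartite graphs and for the offline model remain open.

\subsection{Related Work}
For a single item, the $0.725$ ratio of~\cite{PT22} was improved by Bubna and Chiplunkar~\cite{BC23}, and recently to $0.745$ by Peng and Tang~\cite{PT26a}.

Two further ingredients of our construction come from earlier work. Calibrating acceptance probabilities by simulating the past appears in Ezra et al.~\cite{EFGT22}, and in continuous time in MacRury and Ma~\cite{MM24}. Realizing prescribed marginals at one vertex by a random inspection order goes back to Costello, Tetali and Tripathi~\cite{CTT12} and Gamlath, Kale and Svensson~\cite{GKS19}. The constant $\Gamma$ is the performance of vertex-by-vertex greedy matching on sparse random graphs~\cite{DFP93,MJ13}.

Recent work treats contention resolution for matchings in adversarial order~\cite{ANN26} and for matchoids~\cite{MNV26}. In query-commit matching the benchmark is the realized optimum, which is smaller than the fractional one. Larger ratios are possible there, currently $0.698$ for weighted bipartite graphs~\cite{PT26b}.

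\section{Preliminaries}
\label{sec:prelim}
Let $G$ be a simple bipartite graph with sides $L,R$ and $n$ vertices, and let $N(u)$ be the set of neighbors of $u$. We are given $x\ge 0$ with $\sum_v x_{uv}\le 1$ for every $u\in L$ and $\sum_u x_{uv}\le 1$ for every $v\in R$. We put $x_{uv}=0$ for non-edges. Each edge $uv$ is active independently with probability $x_{uv}$.

An \emph{order selection scheme} knows $G$ and $x$. It repeatedly picks an uninspected edge, learns whether the edge is active, and irrevocably accepts or rejects it. The accepted edges must be active and form a matching.

A \emph{plan} of $u\in L$ is a possibly empty sequence $\sigma$ of distinct neighbors of $u$. Our scheme is specified by densities $f_{u,\sigma}:[0,1)\to[0,1]$ with $\sum_\sigma f_{u,\sigma}(t)=1$ for all $u$ and $t$.

\begin{tcolorbox}
\textbf{Independent Arrival of Plans $(\{f_{u,\sigma}\})$.}
\begin{itemize}
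\item Each $u\in L$ independently draws a plan and a time $(\sigma_u,t_u)$ with density $f_{u,\sigma}(t)$.
\item Process the left vertices by increasing time, breaking ties by a fixed order.
\item Vertex $u$ goes through $\sigma_u$, skipping matched vertices and inspecting its edges to the others. It accepts the first active edge and stops.
\end{itemize}
\end{tcolorbox}

\paragraph{Remark.}
Each $t_u$ is uniform on $[0,1)$. Hence the scheme also applies when the left vertices arrive in a uniformly random order and only the order within a vertex can be chosen.

\paragraph{Analysis.}
Define
\[
\beta(t)=\ln\left(1+(e-1)e^{-t}\right),\qquad g(t)=1-e^{-\beta(t)}=\frac{e-1}{e^t+e-1}.
\]
Since $\beta(0)=1$ and $\beta'=-g$, we have
\begin{equation}
\label{eq:integral}
\int_0^t g(s)\dd s=1-\beta(t),\qquad 1-\beta(1)=\Gamma .
\end{equation}
Let $r_{uv}(s)$ be the probability that $uv$ is accepted given $t_u=s$. We call the densities \emph{$\varepsilon$-balanced on $[0,t)$} if
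\[
(g(s)-\varepsilon)\,x_{uv}\le r_{uv}(s)\le g(s)\,x_{uv}\qquad\text{for all edges $uv$ and all $s<t$.}
\]

\begin{lemma}
\label{lem:main}
Let $0<\varepsilon\le 10^{-4}$. There is a randomized algorithm, running in time polynomial in the input size and $1/\varepsilon$, that outputs piecewise constant densities which are $\varepsilon$-balanced on $[0,1)$ with probability at least $1-\varepsilon$.
\end{lemma}

\begin{theorem}
\label{thm:main}
Every bipartite instance has a $\Gamma$-selectable order selection scheme. For every $\varepsilon>0$, a $(\Gamma-\varepsilon)$-selectable scheme runs in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}
\begin{proof}
By \eqref{eq:integral}, balanced densities accept $uv$ with probability $\int_0^1 r_{uv}(s)\dd s\ge(\Gamma-\varepsilon)x_{uv}$. Allowing for the failure probability, Lemma~\ref{lem:main} gives the ratio $\Gamma-2\varepsilon$. Rescaling $\varepsilon$ proves the second statement.

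Once the plans and the order of $L$ are fixed, the scheme is one of finitely many deterministic schemes. The acceptance probability vectors of their mixtures form a compact set. Letting $\varepsilon\to0$ proves the first statement.
\end{proof}

The complete bipartite graph shows that the ratio cannot be improved.

\begin{lemma}
\label{lem:hard}
On $K_{m,m}$ with $x_{uv}=1/m$, every order selection scheme accepts at most $(\Gamma+o(1))\,m$ edges in expectation.
\end{lemma}

A $c$-selectable scheme accepts at least $c\,m$ edges in expectation on this instance. This gives the following.

\begin{theorem}
\label{thm:hard}
For every $c>\Gamma$, some bipartite instance has no $c$-selectable order selection scheme.
\end{theorem}

Suppose now that the edges have independent nonnegative values with finite means, revealed on inspection. The \emph{ex-ante benchmark} is the maximum of $\sum_{uv}x_{uv}\,\mu_{uv}(x_{uv})$ over fractional matchings $x$, where $\mu_{uv}(q)$ is the mean value of $uv$ in its top $q$-quantile.

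\begin{corollary}
The optimal ratio of the order selection prophet inequality for bipartite matchings, against the ex-ante benchmark, is $\Gamma$.
\end{corollary}
\begin{proof}
Take an optimal $x$, and call $uv$ active if its value is in the top $x_{uv}$-quantile, breaking ties at random. The scheme of Theorem~\ref{thm:main} uses the values only through activity, so it earns at least $\Gamma\,x_{uv}\,\mu_{uv}(x_{uv})$ from $uv$. Lemma~\ref{lem:hard}, with values in $\{0,1\}$, gives the upper bound.
\end{proof}

\section{Analysis}
Section~\ref{sec:construction} constructs the densities. Section~\ref{sec:balance} proves Lemma~\ref{lem:main} from one inequality that makes the construction valid, and Section~\ref{sec:valid} proves that inequality. Section~\ref{sec:hard} proves Lemma~\ref{lem:hard}.

The \emph{data} of a left vertex consist of its time, its plan and the activity of its edges. The data of different left vertices are independent. The \emph{list} of a left vertex is its plan restricted to active edges, so the vertex takes the first unmatched entry of its list. For $J\subseteq L$, let $D_s(J)$ be the set of right vertices matched before time $s$ when only the vertices of $J$ take part. A vertex $u$ that arrives at time $s$ finds the set $D_s(L-u)$ matched.

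\subsection{Construction of $\{f_{u,\sigma}\}$}
\label{sec:construction}
Fix $u\in L$ and a random set $D\subseteq R$ of matched vertices. For $S\subseteq N(u)$ and $v\in N(u)\setminus S$, let
\[
\rho(S)=\E\Big[1-\prod_{w\in S\setminus D}(1-x_{uw})\Big],\qquad
\varphi(v,S)=\E\Big[\one[v\notin D]\prod_{w\in S\setminus D}(1-x_{uw})\Big].
\]
Consider a plan that contains $v$ and lists exactly the vertices of $S$ before it. This plan accepts $uv$ with probability
\begin{equation}
\label{eq:marginal}
x_{uv}\,\varphi(v,S)=\rho(S+v)-\rho(S).
\end{equation}

\begin{lemma}
\label{lem:poly}
Suppose that $y\ge 0$ satisfies $\sum_{v\in S}y_v\le\rho(S)$ for all $S\subseteq N(u)$. Then some distribution over plans accepts each edge $uv$ with probability exactly $y_v$. It can be found in polynomial time from a value oracle for $\rho$.
\end{lemma}
\begin{proof}
The function $\varphi(v,S)$ is nonnegative and nonincreasing in $S$. By \eqref{eq:marginal}, $\rho$ is monotone and submodular, and $\rho(\emptyset)=0$. So the constraints on $y$ define a polymatroid. By Edmonds' theorem~\cite{Edm70}, its vertices are the vectors of successive marginals of $\rho$ along ordered subsets. By \eqref{eq:marginal}, these are the acceptance vectors of plans. The greedy algorithm optimizes linear functions over them, so $y$ can be written as a convex combination of them in polynomial time~\cite{GLS88}.
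\end{proof}

We write $\rho_{u,t}$ and $\varphi_{u,t}$ for these functions when $D=D_t(L-u)$. They depend only on the densities before time $t$.

\begin{tcolorbox}
\textbf{Construction of $\{f_{u,\sigma}\}$.}
Let $\delta=1/\lceil 8/\varepsilon\rceil$. For $t=0,\delta,\dots,1-\delta$ and each $u\in L$:
\begin{itemize}
\item Draw $\Theta(\delta^{-2}(n+\log\frac1\delta))$ independent samples of $D_t(L-u)$. Let $\hat\rho,\hat\varphi$ be the functions of their empirical distribution.
\item Apply Lemma~\ref{lem:poly} to $\hat\rho$ and $y_v=(g(t)-4\delta)\,x_{uv}$. If its hypothesis fails, use the empty plan.
\item For $s\in[t,t+\delta)$, let $f_{u,\sigma}(s)$ be the resulting probability of $\sigma$.
\end{itemize}
\end{tcolorbox}

\paragraph{Intuition.}
The function $g$ is the acceptance rate of greedy matching on a large complete bipartite graph. The construction makes every edge of every graph follow this schedule. Appendix~\ref{app:informal} explains informally why this is possible.

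\subsection{Selectability Analysis}
\label{sec:balance}
The next lemma says that a scheme which has kept to the schedule so far can continue to do so.

\begin{lemma}
\label{lem:valid}
Let $0\le\varepsilon\le10^{-4}$ and $t\in[0,1]$. If the densities are $\varepsilon$-balanced on $[0,t)$, then
\[
\rho_{u,t}(S)\ge g(t)\sum_{v\in S}x_{uv}\qquad\text{for all $u\in L$ and $S\subseteq N(u)$.}
\]
\end{lemma}

We postpone its proof and first derive Lemma~\ref{lem:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The construction runs in polynomial time. There are at most $n^2 2^n/\delta$ tuples $(t,u,v,S)$, and each $\hat\varphi(v,S)$ is an average of independent samples in $[0,1]$. By Hoeffding's inequality and a union bound, with probability at least $1-\varepsilon$ we have $|\hat\varphi(v,S)-\varphi_{u,t}(v,S)|\le\delta$ for all tuples. Assume this event.

We use induction over the grid. Suppose that the densities are $\varepsilon$-balanced on $[0,t)$, which is vacuous for $t=0$. Summing \eqref{eq:marginal} along an ordering of $S$ and applying Lemma~\ref{lem:valid} gives
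\[
\hat\rho(S)\ge\rho_{u,t}(S)-\delta\sum_{v\in S}x_{uv}\ge (g(t)-\delta)\sum_{v\in S}x_{uv}.
\]
Also $g(t)\ge g(1)>4\delta$. So the hypothesis of Lemma~\ref{lem:poly} holds.

Let $s\in[t,t+\delta)$. Whatever plans are used, a right vertex $w$ becomes matched during $[t,s)$ with probability at most $\delta\sum_a x_{aw}\le\delta$. Hence
\[
|\varphi_{u,s}(v,S)-\varphi_{u,t}(v,S)|\le\delta+\delta\sum_{w\in S}x_{uw}\le2\delta .
\]
It follows that $|r_{uv}(s)-(g(t)-4\delta)x_{uv}|\le3\delta x_{uv}$. Since $|g'|=g(1-g)\le1$, we also have $|g(s)-g(t)|\le\delta$. Thus $(g(s)-8\delta)x_{uv}\le r_{uv}(s)\le g(s)x_{uv}$, and the densities are $\varepsilon$-balanced on $[0,t+\delta)$.
\end{proof}

\subsection{Validity of the Construction: Proof of Lemma~\ref{lem:valid}}
\label{sec:valid}
Fix $u$ and $t$, and assume that the densities are $\varepsilon$-balanced on $[0,t)$. Later densities play no role and may be set arbitrarily. In this subsection we abbreviate
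\[
x_v=x_{uv},\qquad \beta=\beta(t),\qquad D=D_t(L-u),\qquad p_v=\Pr[v\notin D].
\]

\subsubsection{Certificates}

\begin{claim}
\label{clm:mono}
If $J\subseteq J'$, then $D_s(J)\subseteq D_s(J')$ for all data and all $s$. Consequently, for every fixed $J\subseteq L$, $v\in R$ and $s\le t$,
\begin{equation}
\label{eq:dead}
\Pr[v\in D_s(J)]\le1-\beta(s).
\end{equation}
\end{claim}
\begin{proof}
Use induction over the arrivals. An arrival in $J'\setminus J$ preserves the inclusion. Suppose that $a\in J$ takes $v$ in the run on $J$. The earlier entries of its list are matched in that run, and hence in the run on $J'$. So in the latter run, either $v$ is already matched or $a$ takes it. For \eqref{eq:dead}, balance and \eqref{eq:integral} give $\Pr[v\in D_s(L)]\le\sum_a x_{av}(1-\beta(s))\le1-\beta(s)$.
\end{proof}

In particular, $p_v\ge\beta$ for all $v$.

Consider the run on $L-u$ up to time $t$. Each $v\in D$ has a left partner $a(v)$. Draw an arc $w\to v$ if $w$ precedes $v$ in the list of $a(v)$. In that case $w$ was matched before $v$. An \emph{ancestor} of $v$ is a vertex with a directed path to $v$, including $v$ itself. The \emph{certificate} of $v$ is the set $C(v)$ of partners of its ancestors.

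When only $C(v)$ takes part, each of its members takes the same partner as before. Indeed, by induction over time, the earlier entries of its list are ancestors that are already matched, and its own partner is still free. By Claim~\ref{clm:mono}, if $v\in D_s(L-u)$ with $s\le t$, then this remains true however the data outside $C(v)$ are changed.

We say that events $A_1,\dots,A_k$ \emph{occur disjointly} at an outcome if there are pairwise disjoint sets of coordinates $C_1,\dots,C_k$ such that every outcome agreeing with it on $C_i$ lies in $A_i$. We use the van den Berg--Kesten--Reimer inequality in the following form.

\begin{theorem}[Reimer~\cite{Rei00}; Arratia, Garibaldi and Hales~\cite{AGH18}]
\label{thm:bkr}
For Borel events $A_1,\dots,A_k$ in $[0,1]^d$ with the uniform measure, the probability that they occur disjointly is at most $\prod_i\Pr[A_i]$.
\end{theorem}

We apply it with one coordinate per left vertex, which generates the data of that vertex. For distinct $v,w\in R$, let $K(v,w)$ be the probability that $v,w\in D$ and that they have a common ancestor. If they have none, then $C(v)$ and $C(w)$ are disjoint. So for every fixed $W\subseteq R$,
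\[
\Pr[W\subseteq D]\le\prod_{v\in W}(1-p_v)+\sum_{\{v,w\}\subseteq W}K(v,w).
\]
Now let $W$ be the set of $v\in S$ for which $uv$ is active. It is independent of $D$, and $1-\rho_{u,t}(S)=\Pr[W\subseteq D]$. Averaging over $W$ gives
\begin{equation}
\label{eq:bk}
1-\rho_{u,t}(S)\le\prod_{v\in S}(1-x_vp_v)+\sum_{\{v,w\}\subseteq S}x_vx_wK(v,w).
\end{equation}

\subsubsection{The Loss from Common Ancestors}

\begin{lemma}
\label{lem:overlap}
For every nonnegative vector $z$ indexed by $R$,
\[
\sum_{\{v,w\}\subseteq R}z_vz_wK(v,w)\le0.201\,t\sum_{v\in R}(1-x_v)z_v^2 .
\]
\end{lemma}
\begin{proof}
For $s<t$ and $y,y'\in R$, define
\[
M_s(y,y')=\sum_{a\in L-u}\Pr[\,y\text{ precedes }y'\text{ in the list of }a\mid t_a=s\,].
\]
Both edges must be active for this to happen, and the two orders exclude each other. Hence
\begin{equation}
\label{eq:sym}
M_s(y,y')+M_s(y',y)\le\sum_{a\in L-u}x_{ay}x_{ay'} .
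\end{equation}
For $r\in[0,t]$, define the vector
\[
z(r)=z+\sum_{k\ge1}\int_{r<s_1<\dots<s_k<t}M_{s_1}\cdots M_{s_k}\,z\dd s_1\cdots\dd s_k .
\]
The series converges because the matrices are bounded and the $k$-th domain has volume at most $1/k!$. We have $z(t)=z$, $z(r)\ge z$ coordinatewise, and $z'(r)=-M_r\,z(r)$ almost everywhere.

\emph{Counting paths.} Suppose that $v\ne w$ have a common ancestor, and let $y$ be the one matched last. There are directed paths
\[
y=y_0\to\dots\to y_k=v\qquad\text{and}\qquad y=y'_0\to\dots\to y'_l=w,\qquad k+l\ge1 .
\]
By the choice of $y$, they share no other vertex. So the partners of $y_1,\dots,y_k,y'_1,\dots,y'_l$ form a set $F$ of $k+l$ distinct left vertices. Their times increase along each path, and each of them has the two ends of its arc in its list, in that order. Let $s$ be the earliest time in $F$. Almost surely $y$ is matched before time $s$, and so $y\in D_s((L-u)\setminus F)$.

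Fix the two paths and the partners, and condition on the data of $F$. By independence, \eqref{eq:dead} and \eqref{eq:integral}, the event $y\in D_s((L-u)\setminus F)$ has conditional probability at most $\int_0^t g(r)\one[r<s]\dd r$. For fixed $r$, the condition $r<s$ says that all times on both paths exceed $r$. The members of $F$ are independent, so the probability of the conditions on their data is a product of two time-ordered integrals.

We take a union bound over $y$, the paths and the partners, with weight $z_vz_w$. Dropping the distinctness requirements only adds nonnegative terms. Each path then contributes $z_y(r)$, and we may omit the term $k=l=0$. Counting ordered pairs $(v,w)$, we obtain
\begin{equation}
\label{eq:paths}
2\sum_{\{v,w\}}z_vz_wK(v,w)\le\int_0^t g(r)\left(\|z(r)\|_2^2-\|z\|_2^2\right)\dd r .
\end{equation}

\emph{Bounding the norm.} Let $h(r)=\|z(r)\|_2^2-\sum_y x_yz_y^2$. By \eqref{eq:sym}, the Cauchy--Schwarz inequality and the constraints on $x$,
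\begin{align*}
-h'(r)=z(r)^{\top}(M_r+M_r^{\top})z(r)
&\le\sum_{a\in L-u}\Big(\sum_y x_{ay}z_y(r)\Big)^2
\le\sum_{a\in L-u}\sum_y x_{ay}z_y(r)^2\\
&\le\sum_y(1-x_y)z_y(r)^2\le h(r).
\end{align*}
The last step uses $z(r)\ge z$. Therefore
\[
\|z(r)\|_2^2-\|z\|_2^2=h(r)-h(t)\le(e^{t-r}-1)\,h(t),\qquad h(t)=\sum_v(1-x_v)z_v^2 .
\]
By \eqref{eq:paths}, it remains to show that $I(t)=\int_0^t g(r)(e^{t-r}-1)\dd r$ is at most $0.402\,t$. We have $I(0)=0$, and $I'(t)=e^t\int_0^t g(r)e^{-r}\dd r$ is increasing. So $I(t)\le t\,I(1)$. Finally, $g(r)e^{-r}=e^{-r}-g(r)/(e-1)$ gives
\[
I(1)=e-1-\frac{2e-1}{e-1}\,\Gamma=0.4011\ldots<0.402 .\qedhere
\]
\end{proof}

\subsubsection{The Gain from the Absence of $u$}
The bound $1-\beta$ in \eqref{eq:dead} includes the chance that $u$ itself takes $v$ before time $t$. So $p_v$ should exceed $\beta$ by an amount proportional to $x_v$. Let
\[
\eta_v=\sum_{w\ne v}x_wK(v,w).
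\]

\begin{lemma}
\label{lem:gain}
For every $v\in N(u)$, we have $p_v\ge\beta+x_v\,\beta(1-\beta-\varepsilon)-x_v\eta_v$.
\end{lemma}
\begin{proof}
Let $A$ be the event that $t_u<t$, that $v$ is in the list of $u$, and that all earlier entries of this list lie in $D_{t_u}(L-u)$. Up to ties in time, which have probability zero, $A$ occurs whenever $uv$ is accepted before time $t$. By balance,
\[
\Pr[A]\ge x_v(1-\beta-\varepsilon).
\]
Each of the events $A$ and $\{v\in D\}$ implies $v\in D_t(L)$. By \eqref{eq:dead},
\begin{equation}
\label{eq:union}
1-\beta\ge(1-p_v)+\Pr[A]-\Pr[A\cap\{v\in D\}].
\end{equation}

Suppose that both events occur, and that no earlier entry $w$ in the list of $u$ has a common ancestor with $v$. Then they occur disjointly. The event $\{v\in D\}$ is certified by $C(v)$, and $A$ is certified by $u$ together with the sets $C(w)$.

In the remaining case there is some $w\neq v$ such that $uv$ and $uw$ are active and $v,w$ have a common ancestor. Ancestors are defined without the data of $u$, so this has probability at most $x_v\eta_v$. Theorem~\ref{thm:bkr} now gives
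\[
\Pr[A\cap\{v\in D\}]\le\Pr[A]\,(1-p_v)+x_v\eta_v .
\]
Substituting in \eqref{eq:union} yields $p_v\ge\beta+p_v\Pr[A]-x_v\eta_v$. The lemma follows from $p_v\ge\beta$.
\end{proof}

\subsubsection{Comparing the Gain and the Loss}
Fix $S\subseteq N(u)$, and let
\[
X=\sum_{v\in S}x_v,\qquad B=\sum_{v\in S}x_v^2(1+x_v)^2(1-x_v)+\frac{X(1-X)}4 .
\]
The next claim is a calculus consequence of Lemma~\ref{lem:gain} and $p_v\in[\beta,1]$. We prove it in Appendix~\ref{app:missing}.

\begin{claim}
\label{clm:calc}
$\displaystyle\prod_{v\in S}(1-x_vp_v)\le1-g(t)X+\sum_{v\in S}x_v^2\eta_v-0.201\,t\,B$.
\end{claim}

By \eqref{eq:bk} and Claim~\ref{clm:calc}, Lemma~\ref{lem:valid} follows from
\begin{equation}
\label{eq:last}
\sum_{v\in S}x_v^2\eta_v+\sum_{\{v,w\}\subseteq S}x_vx_wK(v,w)\le0.201\,t\,B .
\end{equation}
Set $z_v=x_v(1+x_v)$ for $v\in S$ and $z_v=Xx_v$ for $v\notin S$. The coefficient of $K(v,w)$ on the left of \eqref{eq:last} is
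\begin{itemize}
\item $x_vx_w(1+x_v+x_w)$ if $v,w\in S$;
\item $x_v^2x_w$ if $v\in S$ and $w\notin S$;
\item $0$ if $v,w\notin S$.
\end{itemize}
In each case it is at most $z_vz_w$. Moreover, $x_w(1-x_w)\le\frac14$ and $\sum_{w\notin S}x_w\le1-X$, so $\sum_v(1-x_v)z_v^2\le B$. Lemma~\ref{lem:overlap} now gives \eqref{eq:last}. This proves Lemma~\ref{lem:valid}.\qed

\subsection{Optimality of $\Gamma$: Proof of Lemma~\ref{lem:hard}}
\label{sec:hard}
Let $p=1/m$ and $q=1-p$. By conditioning on its internal randomness, we may assume that the scheme is deterministic. We may also assume that it inspects all $m^2$ edges, since it can reject the extra ones.

Let $U$ be an auxiliary random set that contains each vertex independently with probability $p$. For a subgraph $H$, let
\[
\Psi(H)=\Pr[\,U\text{ contains no edge of }H\,].
\]
After $i$ inspections, let $k_i$ be the number of accepted edges, and let $H_i$ consist of the uninspected edges with both ends unmatched. We show that $Z_i=q^{k_i}\Psi(H_i)$ is a submartingale with small increments.

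Condition on the first $i$ inspections. Write $H=H_i$, and let $uv$ be the next edge. If the scheme would not accept $uv$ even when it is active, then at most this edge leaves $H$, and $0\le Z_{i+1}-Z_i\le p^2$.

Otherwise $uv\in H$. Let $\chi$ indicate that $U\setminus\{u,v\}$ contains no edge of $H$. Let $\chi_u$ and $\chi_v$ indicate that $u$ and $v$, respectively, have no $H$-neighbor in $U\setminus\{u,v\}$. Then
\[
\Psi(H)=\E\left[\chi\left(q^2+pq\chi_u+pq\chi_v\right)\right],\qquad
\Psi(H-uv)=\Psi(H)+p^2\E[\chi\chi_u\chi_v],
\]
and $\Psi(H-u-v)=\E[\chi]$. The expected increment, divided by $q^{k_i}$, is therefore
\[
q\,\Psi(H-uv)+pq\,\Psi(H-u-v)-\Psi(H)=p^2q\,\E\left[\chi(1-\chi_u)(1-\chi_v)\right]\ge0 .
\]
If $uv$ is inactive, then $|Z_{i+1}-Z_i|\le p^2$. If it is active, then
\[
|Z_{i+1}-Z_i|\le pq\,\left|\E[\chi(1-\chi_u-\chi_v)]\right|\le p .
\]

So every increment has nonnegative conditional mean and conditional variance at most $p^3+p^4\le2p^3$. The martingale part of $Z_{m^2}-Z_0$ thus has variance at most $2/m$. By Chebyshev's inequality, with probability at least $1-2m^{-1/2}$ the final number $k$ of accepted edges satisfies
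\[
e^{-k/m}\ge q^k\ge Z_{m^2}\ge Z_0-m^{-1/4}.
\]
Since $U$ contains no edge of $K_{m,m}$ exactly when it misses one side,
\[
Z_0=2q^m-q^{2m}\longrightarrow\frac2e-\frac1{e^2}=e^{-\Gamma}.
\]
Hence $k\le(\Gamma+o(1))m$ with probability $1-o(1)$. As $k\le m$ always holds, the lemma follows.\qed

\appendix

\section{Informal Arguments}
\label{app:informal}
This appendix explains our choices. The proofs do not depend on it.

\paragraph{The schedule.}
Consider $K_{m,m}$ with $x_{uv}=1/m$ and large $m$. If a fraction $\beta$ of the right side is free, an arriving vertex has a free active neighbor with probability about $1-e^{-\beta}$. This gives $\beta'=-(1-e^{-\beta})$ with $\beta(0)=1$, whose solution is our function $\beta(t)$.

\paragraph{Why large edges do no harm.}
Take $S=N(u)$ and $X=1$, and expand \eqref{eq:bk} to first order in $Q=\sum_v x_{uv}^2$. The factor $1-\beta x_{uv}$ is smaller than $e^{-\beta x_{uv}}$, which saves $e^{-\beta}\beta^2Q/2$ in total. Lemma~\ref{lem:gain} saves a further $e^{-\beta}\beta(1-\beta)Q$. At $t=1$ the savings add up to about $0.226\,Q$, while Lemma~\ref{lem:overlap} costs at most $0.201\,Q$.

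\paragraph{The potential.}
Suppose that $1/q$ were the order of a finite field. Then $\Psi(H)$ would be the mean of $q^{\mathrm{rank}}$ for a uniformly random matrix supported on $H$, and accepting an edge would resemble a pivot in Gaussian elimination. This link between matchings and ranks is familiar from $q$-rook theory~\cite{Hag98}. The definition of $\Psi$ through the random set $U$ makes sense for every $q\in(0,1)$, including the value $1-1/m$ that we need.

\section{Missing Proofs}
\label{app:missing}
\subsection{Proof of Claim~\ref{clm:calc}}
The function $t\,e^{\beta(t)}=t+(e-1)te^{-t}$ increases on $[0,1]$ up to $2-1/e$, and $\beta(t)$ decreases. So we have
\begin{equation}
\label{eq:beta}
e^{-\beta}\ge0.612\,t\qquad\text{and}\qquad 0.4898\le\beta\le1 .
\end{equation}

\paragraph{One factor.}
Write $1-x_vp_v=e^{-\beta x_v}(1-d_v)$. Since $p_v\in[\beta,1]$, we have $d_v\in[0,1]$. For $x\in[0,1]$,
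\begin{align*}
1-e^{\beta x}\left(1-\beta x-\beta(1-\beta)x^2\right)
&=\sum_{k\ge2}\frac{(k-1)(\beta x)^k}{k!}+\beta(1-\beta)x^2e^{\beta x}\\
&\ge\Big(\beta-\frac{\beta^2}2\Big)x^2+\Big(\beta^2-\frac{2\beta^3}3\Big)x^3
\ge0.3698\,x^2+0.16\,x^3 .
\end{align*}
The last step uses \eqref{eq:beta} and the fact that both coefficients increase with $\beta$ on $[0,1]$. Let $c_v=x_v^2(0.369+0.16\,x_v)\in[0,1]$. Since $\varepsilon\beta e^{\beta x_v}\le0.0003$, Lemma~\ref{lem:gain} gives
\[
d_v\ge c_v-e^{\beta x_v}x_v^2\eta_v .
\]

\paragraph{The product.}
A product of numbers in $[0,1]$ is nondecreasing and $1$-Lipschitz in each factor. Together with $e^{-\beta X}e^{\beta x_v}\le1$, this gives
\begin{equation}
\label{eq:prod}
\prod_{v\in S}(1-x_vp_v)\le e^{-\beta X}\prod_{v\in S}(1-c_v)+\sum_{v\in S}x_v^2\eta_v .
\end{equation}
Write $c_v=x_v\zeta_v$ with $\zeta_v=x_v(0.369+0.16\,x_v)$. Using $\zeta_v\zeta_w\le(\zeta_v^2+\zeta_w^2)/2$ and $\sum_{w\ne v}x_w\le1-x_v$, we get
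\[
\sum_{\{v,w\}\subseteq S}c_vc_w\le\frac12\sum_{v\in S}x_v^3(0.369+0.16\,x_v)^2(1-x_v)\le0.07\sum_{v\in S}x_v^3 .
\]
Here the second step uses $(0.369+0.16x)^2(1-x)\le0.369^2(1+x/2)^2(1-x)\le0.369^2<0.14$. By the Bonferroni inequality,
\[
\prod_{v\in S}(1-c_v)\le1-\sum_{v\in S}x_v^2(0.369+0.09\,x_v).
\]
For $x\in[0,1]$, the tangent bound $x^3\ge\frac{3}{16}x-\frac1{32}$ gives
\[
0.612\,(0.369+0.09x)-0.201\,(1+x)^2(1-x)\ge0.0185-0.109x+0.201x^2>0,
\]
because $0.109^2<4\cdot0.0185\cdot0.201$. Since $e^{-\beta X}\ge e^{-\beta}\ge0.612\,t$, we conclude that
\begin{equation}
\label{eq:saving}
e^{-\beta X}\prod_{v\in S}(1-c_v)\le e^{-\beta X}-0.201\,t\sum_{v\in S}x_v^2(1+x_v)^2(1-x_v).
\end{equation}

\paragraph{The total mass.}
The function $X\mapsto1-g(t)X-e^{-\beta X}$ vanishes at $0$ and at $1$. Its second derivative is at most $-\beta^2e^{-\beta}$ on $[0,1]$. By \eqref{eq:beta},
\begin{equation}
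\label{eq:concave}
1-g(t)X-e^{-\beta X}\ge\frac{\beta^2e^{-\beta}}2\,X(1-X)\ge0.07\,t\,X(1-X)\ge0.201\,t\cdot\frac{X(1-X)}4 .
\end{equation}
Combining \eqref{eq:prod}, \eqref{eq:saving} and \eqref{eq:concave} proves the claim.\qed

\end{document}
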